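\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\deter}{\mathrm{det}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Xb}{\overline{X}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Quadrature and Thinning of Codebooks]
{Infinite-Dimensional Quadrature and Thinning of Codebooks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the error bounds of Dereich,
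M\"uller-Gronbach, and Ritter for integration of Lipschitz functionals
of diffusion processes and Gaussian random elements. In both cases the
lower bound for randomized algorithms rests on one elementary
inequality, which is obtained by deleting blocks of points from a
codebook. For a diffusion it suffices to apply this inequality to a
vector of increments, which is close in mean to a standard normal
vector. The argument needs only Lipschitz coefficients. In the Gaussian
case it gives the lower bound for all large cost budgets, rather than
along a subsequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an integrable random element of a separable Banach space
$(\XX,\|\cdot\|)$ with distribution $\mu$, and write $F$ for the set of
all $f:\XX\to\R$ with
\[
|f(x)-f(y)|\le\|x-y\|,\qquad x,y\in\XX.
\]
The quadrature problem asks for an approximation to
\[
S(f)=\E f(X),\qquad f\in F,
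\]
from finitely many values of $f$. We use the cost model of Dereich,
M\"uller-Gronbach, Ritter (2006), referred to as DMR below. An algorithm
fixes a finite-dimensional subspace $\XX_0\subset\XX$, may evaluate $f$
at points of $\XX_0$ only, and pays $\dim\XX_0$ for each value. Every
other operation of the real number model, including the generation of a
uniform random number, has unit cost. The least worst case errors that
deterministic and randomized algorithms can reach at cost $N$ are called
$\eps_N^\deter$ and $\eps_N^\ran$. The notation $a_N\preceq b_N$ stands
for $a_N\le c\cdot b_N$ with a constant $c$ and all large $N$, and
$\asymp$ stands for two-sided bounds.

The main result of DMR has two parts, and we prove both of them.

Let $X$ be a diffusion process in $\XX=C([0,1],\R^m)$ with Lipschitz
coefficients, and assume that the diffusion matrix is non-zero at the
initial value. Then
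\begin{equation}\label{main1}
\eps_N^\deter\succeq(\ln N)^{-1/2}
\end{equation}
and
\begin{equation}\label{main2}
N^{-1/4}\cdot(\ln N)^{-3/4}\preceq\eps_N^\ran\preceq
N^{-1/4}\cdot(\ln N)^{1/4},
\end{equation}
see Theorems \ref{tdl} and \ref{tdu}. DMR assume in addition that the
diffusion matrix has bounded second derivatives and that it is
$C^\infty$ and invertible near the initial value.

Now let $X$ be centered Gaussian, and assume that
\begin{equation}\label{sb}
\varphi(\eps):=-\ln\P(\|X\|\le\eps)\asymp
\eps^{-\alpha}\cdot(\ln\eps^{-1})^\beta,\qquad\eps\to0,
\end{equation}
where $\alpha>0$ and $\beta\in\R$. Put
\begin{equation}\label{rho}
\rho_N=N^{-1/(2+\alpha)}\cdot
(\ln N)^{-(2+2\alpha-\alpha\beta)/(\alpha(2+\alpha))}\cdot
(\ln\ln N)^{2\beta/(\alpha(2+\alpha))}.
\end{equation}
Then
\begin{equation}\label{main3}
\eps_N^\deter\succeq(\ln N)^{-1/\alpha}\cdot(\ln\ln N)^{\beta/\alpha}
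\end{equation}
and
\begin{equation}\label{main4}
\rho_N\preceq\eps_N^\ran\preceq
N^{-1/(2+\alpha)}\cdot(\ln N)^{\beta/(2+\alpha)},
\end{equation}
see Theorems \ref{tgl} and \ref{tgu}. DMR have the lower bound in
\eqref{main4} for infinitely many $N$. Their upper bound has the
logarithmic exponent $(\alpha+\beta)/(2+\alpha)$ and is attained with
normally distributed samples. This variant is recovered in Remark
\ref{rnormal}.

In DMR most of the work goes into the lower bounds for diffusions. A
Riemannian distance function is used to map $X$ to a stopped Brownian
motion. Stopping is handled by the sharp quantization asymptotics of
Dereich, Scheutzow (2005) and, for randomized algorithms, by a separate
counting argument. Since the map is non-linear, it does not control
Kolmogorov widths. Their lower bound is deduced from a Carl-type
inequality of Creutzig (2002) and a matching upper bound, which relies on
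Maiorov (1993). The Gaussian case uses another inequality, together with
rates quoted from Creutzig (2002) and Dereich (2003). This description
refers to the 2006 preprint; an extended version was published as
Creutzig \emph{et al.}\ (2009). Giles \emph{et al.}\ (2019a, 2019b) and
Heinrich (2020) quote their lower bounds for general randomized
algorithms from that version, and we are not aware of a later, different
proof.

Two observations replace these steps. The first is the inequality
\begin{equation}\label{key}
q_{2n}-q_{2^{j+1}n}\le4j\cdot n^{1/2}\cdot e_n^\ran,\qquad j,n\in\N,
\end{equation}
between the quantization numbers $q_n$ and the least error $e_n^\ran$ of
randomized algorithms with $n$ evaluations. DMR (Thm.\ 3) bound
differences of consecutive quantization numbers instead. The difference
in \eqref{key} is large enough to be estimated from crude bounds and to
survive a small perturbation of $X$ in mean. The second observation is
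that, on a fixed short time interval, the normalized increments of a
diffusion are such a perturbation of a standard normal vector, however
fine the grid is. Taking increments is linear, so it controls the widths
as well. Thus all lower bounds for diffusions reduce to three elementary
estimates in $\R^\ell$.

No result of DMR is assumed, and we also prove the Gaussian rates that
they quote. We rely only on textbook facts about stochastic differential
equations and Gaussian measures, which are stated where they are used.
The auxiliary upper bounds of DMR for quantization numbers and widths of
diffusions are no longer needed and are not reproved. See He, Yuan (2026)
for upper bounds on quantization numbers of general It\^o processes.

Section \ref{s2} contains the proof of \eqref{key}, and Section \ref{s3}
converts bounds in terms of evaluations and dimensions into bounds in
terms of cost. Diffusions are treated in Section \ref{s4} and Gaussian
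measures in Section \ref{s5}.

\section{Quadrature and Thinning of Codebooks}\label{s2}

In this section $f$ may be evaluated anywhere in $\XX$, and only the
number of evaluations is counted.

\subsection{Basic Definitions}

A deterministic algorithm $\Sh$ evaluates $f$ at one node after another.
The next node, the decision to stop, and the output $\Sh(f)$ are
arbitrary functions of the values seen so far. The number of evaluations
is finite and is denoted by $\card(\Sh,f)$. A randomized algorithm is a
family of deterministic ones, indexed by the points $\omega$ of a
probability space, such that $\Sh(f)$ and $\card(\Sh,f)$ are random
variables for each $f\in F$. Put
\[
e(\Sh)=\sup_{f\in F}\bigl(\E|S(f)-\Sh(f)|^2\bigr)^{1/2},\qquad
\card(\Sh)=\sup_{f\in F}\E\card(\Sh,f).
\]
The infima of $e(\Sh)$ subject to $\card(\Sh)\le n$ over the two classes
of algorithms are $e_n^\deter$ and $e_n^\ran$.

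For a non-empty set $A\subset\XX$ we write
\[
q(A)=\E\dist(X,A).
\]
A codebook is a non-empty finite subset of $\XX$, and
\[
q_n=\inf\{q(A):1\le\#A\le n\}
\]
is the $n$-th quantization number.

\subsection{Deterministic Algorithms}

We need only the easy half of the well-known identity
$e_n^\deter=q_n$.

\begin{lemma}\label{ldet}
For every $n\in\N$ we have $e_n^\deter\ge q_n$.
\end{lemma}

\begin{proof}
Let $A$ be the set of nodes that an algorithm uses for $f=0$. It returns
the same number for the two functionals $\pm\dist(\cdot,A)\in F$, whose
integrals are $\pm q(A)$.
\end{proof}

\subsection{Randomized Algorithms}

If $e_n^\ran$ is small, then any union of more than $2n$ codebooks
contains one that is almost redundant. The test functionals below are
those of DMR (Thm.\ 3), with sets in place of single points. Averaging
over signs is the method of Bakhvalov (1959), see also Novak (1988).

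\begin{lemma}\label{lblock}
Let $A_1,\dots,A_M$ be codebooks with union $A$, where $M>2n$, and put
$A^{(i)}=\bigcup_{j\ne i}A_j$. Then there is an index $i$ with
\[
q(A^{(i)})\le q(A)+2\cdot n^{-1/2}\cdot e_n^\ran.
\]
\end{lemma}

\begin{proof}
The functionals
\[
f_i=\tfrac12\cdot\bigl(\dist(\cdot,A^{(i)})-\dist(\cdot,A)\bigr)
\]
are non-negative and belong to $F$. We have $f_i(x)>0$ only if $x$ is
strictly closer to $A_i$ than to every other $A_j$. Hence at most one of
them is non-zero at any point. If $f_i(x)>0$ and $f_j(y)>0$ with
$i\ne j$, then
\begin{align*}
2f_i(x)+2f_j(y)
&\le\dist(x,A_j)-\dist(x,A_i)+\dist(y,A_i)-\dist(y,A_j)\\
&\le2\|x-y\|.
\end{align*}
It follows that $f_\delta=\sum_i\delta_if_i\in F$ for all
$\delta\in\{\pm1\}^M$.

Put $s=\min_iS(f_i)$, and let $\card(\Sh)\le n$. Fix $\omega$ and apply
$\Sh$ to $f_\delta$ with uniformly distributed $\delta$. Each evaluation
reveals at most one sign. Given all observed values, the output is fixed,
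while the unrevealed signs are still independent and uniform. Each of
them adds at least $s^2$ to the conditional variance of $S(f_\delta)$.
Thus
\[
\E_\delta|S(f_\delta)-\Sh(f_\delta)|^2\ge
s^2\cdot\bigl(M-\E_\delta\card(\Sh,f_\delta)\bigr).
\]
Integration over $\omega$ gives $e(\Sh)^2\ge s^2\cdot n$. Since
$2S(f_i)=q(A^{(i)})-q(A)$, this is the claim.
\end{proof}

\begin{theorem}\label{tkey}
For all $j,n\in\N$
\[
e_n^\ran\ge\frac{q_{2n}-q_{2^{j+1}n}}{4j\cdot n^{1/2}}.
\]
\end{theorem}

\begin{proof}
Write a codebook of size at most $4nr$ as a union of $4n$ codebooks of
size at most $r$, repetitions being allowed. Delete $2n$ of them, one at
a time, by means of Lemma \ref{lblock}. This shows
\[
q_{2nr}\le q_{4nr}+4\cdot n^{1/2}\cdot e_n^\ran.
\]
Add these inequalities for $r=1,2,4,\dots,2^{j-1}$.
\end{proof}

\section{Sampling in Subspaces and Kolmogorov Widths}\label{s3}

We return to the cost model from the introduction. Points of $\XX_0$ are
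specified by their coordinates in a basis that is chosen with the
algorithm. Values of the coefficients of a diffusion have unit cost.
The quantity $\cost(\Sh)$ is the supremum over $F$ of the expected cost,
and $\eps_N^\deter$ and $\eps_N^\ran$ are the infima of $e(\Sh)$ subject
to $\cost(\Sh)\le N$. By Lemma \ref{ldet},
\begin{equation}\label{det}
\eps_N^\deter\ge q_N.
\end{equation}
The average Kolmogorov widths are
\[
d_k=\inf\{q(\XX_0):\XX_0\text{ a linear subspace, }\dim\XX_0\le k\}.
\]
All rates will be expressed by the functions
\[
\psi_{\alpha,\beta}(k)=k^{-1/\alpha}\cdot(\ln k)^{\beta/\alpha},
\qquad\alpha>0,\ \beta\in\R.
\]
The next two propositions balance dimension against number of
evaluations in the same way as DMR.

\begin{prop}\label{plow}
Let $\psi=\psi_{\alpha,\beta}$, and suppose that
\[
d_k\succeq\psi(k),\qquad
e_n^\ran\succeq n^{-1/2}\cdot\psi(\ln n)/\ln n.
\]
Then $\eps_N^\ran\succeq\rho_N$ with $\rho_N$ as in \eqref{rho}.
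\end{prop}

\begin{proof}
Let $\cost(\Sh)\le N\le k\cdot n$. If $\Sh$ uses a subspace $\XX_0$ of
dimension at most $k$, then $e(\Sh)\ge d_k$, because $\Sh$ does not
distinguish between $\pm\dist(\cdot,\XX_0)$. Otherwise
$\card(\Sh)\le n$. Hence $\eps_N^\ran\ge\min(d_k,e_n^\ran)$.

Put $\Lambda_N=\psi(\ln N)/\ln N$, so that
$\rho_N^{2+\alpha}=\Lambda_N^2\cdot(\ln N)^\beta/N$, and take
\[
k=\lceil\rho_N^{-\alpha}\cdot(\ln N)^\beta\rceil,\qquad
n=\lceil\rho_N^{-2}\cdot\Lambda_N^2\rceil.
\]
Then $k\cdot n\ge N$ and $\ln k\asymp\ln n\asymp\ln N$, which gives
$\psi(k)\asymp\rho_N\asymp n^{-1/2}\cdot\Lambda_n$.
\end{proof}

\begin{prop}\label{pup}
For each $k$ let $\Xh^{(k)}$ be a random element of a subspace of
dimension $O(k)$ whose distribution can be sampled at cost $O(k)$.
Suppose that
\[
\E\|\Xh^{(k)}\|^2\preceq1,\qquad
\E\|X-\Xh^{(k)}\|\preceq\psi_{\alpha,\gamma}(k).
\]
Then
\[
\eps_N^\ran\preceq N^{-1/(2+\alpha)}\cdot(\ln N)^{\gamma/(2+\alpha)},
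\]
and this bound is attained by averaging $f$ over independent copies of
$\Xh^{(k)}$ for a suitable $k$.
\end{prop}

\begin{proof}
With $n$ copies the bias is at most $\E\|X-\Xh^{(k)}\|$, the variance is
at most $\E\|\Xh^{(k)}\|^2/n$, and the cost is $O(kn)$. Take
\[
k=\lfloor N^{\alpha/(2+\alpha)}(\ln N)^{2\gamma/(2+\alpha)}\rfloor,\qquad
n=\lfloor N^{2/(2+\alpha)}(\ln N)^{-2\gamma/(2+\alpha)}\rfloor.
\]
Both $\psi_{\alpha,\gamma}(k)$ and $n^{-1/2}$ have the asserted order,
and the cost is $O(N)$. Rescaling $N$ by a constant finishes the proof.
\end{proof}

\section{Error Bounds for Diffusion Processes}\label{s4}

Let $\XX=C([0,1],\R^m)$ with the supremum norm, and let
\[
dX_t=a(X_t)\,dt+b(X_t)\,dW_t,\qquad X_0=u_0\in\R^m,
\]
where $W$ is an $m$-dimensional Brownian motion. Our assumptions are
\begin{itemize}
\item[(i)] $a:\R^m\to\R^m$ and $b:\R^m\to\R^{m\times m}$ are Lipschitz
continuous,
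\item[(ii)] $b(u_0)\ne0$.
\end{itemize}
We use the following standard consequences of (i), see Bouleau,
L\'epingle (1994):
\begin{equation}\label{sde}
\E\|X\|^2<\infty,\qquad\E|X_t-X_s|^2\le c\,|t-s|,\qquad
\E\|X-\Xb^{(k)}\|^2\le c/k.
\end{equation}
Here $\Xb^{(k)}$ is the time-continuous Euler scheme with step size
$1/k$, whose coefficients are frozen at the left end of each step.

The following estimates are proved in Section \ref{ssd}.

\begin{prop}\label{pdiff}
We have
\[
q_n\succeq(\ln n)^{-1/2},\qquad d_k\succeq k^{-1/2},\qquad
e_n^\ran\succeq n^{-1/2}\cdot(\ln n)^{-3/2}.
\]
\end{prop}

Inserting them into \eqref{det} and into Proposition \ref{plow}, with
$\alpha=2$ and $\beta=0$, we obtain the lower bounds in \eqref{main1}
and \eqref{main2}.

\begin{theorem}\label{tdl}
Under {\rm(i)} and {\rm(ii)},
\[
\eps_N^\deter\succeq(\ln N)^{-1/2},\qquad
\eps_N^\ran\succeq N^{-1/4}\cdot(\ln N)^{-3/4}.
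\]
\end{theorem}

For the upper bound we keep the algorithm of DMR. The error estimate
behind it goes back to Faure (1992).

\begin{theorem}\label{tdu}
Under {\rm(i)}, the Euler Monte Carlo method yields
\[
\eps_N^\ran\preceq N^{-1/4}\cdot(\ln N)^{1/4}.
\]
\end{theorem}

\begin{proof}
Let $\Xh^{(k)}$ and $\widehat W^{(k)}$ interpolate $\Xb^{(k)}$ and $W$
linearly between the points $i/k$. On $[i/k,(i+1)/k]$ we have
\[
\Xb^{(k)}-\Xh^{(k)}=b(\Xb^{(k)}_{i/k})\cdot(W-\widehat W^{(k)}).
\]
The process $W-\widehat W^{(k)}$ consists of $mk$ scalar Brownian
bridges. Each of them exceeds $u\cdot k^{-1/2}$ in supremum norm with
probability at most $2\exp(-2u^2)$, so
$\E\|W-\widehat W^{(k)}\|^2\preceq\ln k/k$ by a union bound. The
Cauchy--Schwarz inequality and \eqref{sde} give
$\E\|X-\Xh^{(k)}\|\preceq\psi_{2,1}(k)$. Since
$\|\Xh^{(k)}\|\le\|\Xb^{(k)}\|$, Proposition \ref{pup} applies.
\end{proof}

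\subsection{Preliminaries}

We write $q_n(Y)$, $d_k(Y)$, and $e_n^\ran(Y)$ for the quantities that
belong to a random element $Y$. If $T$ is a linear map of norm at most
$L$, then
\begin{equation}\label{map}
\begin{gathered}
q_n(TX)\le L\cdot q_n(X),\qquad d_k(TX)\le L\cdot d_k(X),\\
e_n^\ran(TX)\le L\cdot e_n^\ran(X).
\end{gathered}
\end{equation}
For the first two bounds take images of codebooks and of subspaces. For
the third, integrate a $1$-Lipschitz functional $g$ of $TX$ by applying
an algorithm for $X$ to $g\circ T/L$. Moreover, since distance functions
are $1$-Lipschitz,
\begin{equation}\label{pert}
\max\bigl(|q_n(Y)-q_n(Z)|,\ |d_k(Y)-d_k(Z)|\bigr)\le\E\|Y-Z\|.
\end{equation}

We equip $\R^\ell$ with the norm
$|z|_\ell=(\ell^{-1}\sum_{i=1}^\ell z_i^2)^{1/2}$.

\begin{lemma}\label{lnormal}
There is $J\in\N$ such that, for every $\ell\in\N$ and $k\le\ell/2$, a
standard normal vector $Z$ in $\R^\ell$ satisfies
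\[
q_{2^\ell}(Z)\ge1/16,\qquad q_{2^{J\ell}}(Z)\le1/64,\qquad
d_k(Z)\ge1/2.
\]
\end{lemma}

\begin{proof}
The density of $Z_i$ is at most $(2\pi)^{-1/2}$, whence
$\E\exp(-32(Z_i-z_i)^2)\le1/8$ for every $z\in\R^\ell$. By Markov's
inequality,
\[
\P(|Z-z|_\ell\le1/8)\le\exp(\ell/2)\cdot8^{-\ell}\le4^{-\ell}.
\]
So $2^\ell$ balls of radius $1/8$ carry at most half of the mass, which
gives the first bound.

For the second bound fix a finite set $C\subset\R$ with
$\E\dist^2(Z_1,C)\le64^{-2}$, choose $J$ with $\#C\le2^J$, and use the
codebook $C^\ell$.

Finally, by rotation invariance and the Cauchy--Schwarz inequality,
\[
d_k(Z)=\ell^{-1/2}\cdot\E\Bigl(\sum_{i>k}Z_i^2\Bigr)^{1/2}
\ge(1-k/\ell)^{1/2}\cdot\E|Z_1|\ge\pi^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pdiff}}\label{ssd}

Superscripts denote components of vectors and rows of matrices. Choose
$\nu$ such that the Euclidean norm $\sigma=|b^\nu(u_0)|$ is positive.
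For $t\in\left]0,1\right]$ and $\ell\in\N$ put $h=t/\ell$, and define
$T:\XX\to\R^\ell$ by
\[
(Tx)_i=\frac{x^\nu(ih)-x^\nu((i-1)h)}{\sigma\cdot h^{1/2}},\qquad
i=1,\dots,\ell.
\]
The vector $Z=T(b(u_0)W)$ is standard normal, and $Y=TX$ satisfies
\[
\sigma h^{1/2}\cdot(Y_i-Z_i)=\int_{(i-1)h}^{ih}a^\nu(X_s)\,ds+
\int_{(i-1)h}^{ih}\bigl(b^\nu(X_s)-b^\nu(u_0)\bigr)\,dW_s.
\]
The Cauchy--Schwarz inequality, the It\^o isometry, and \eqref{sde} yield
\[
\E|Y-Z|_\ell^2\le\frac{2}{\sigma^2t}\int_0^t
\E\bigl(h\,|a^\nu(X_s)|^2+|b^\nu(X_s)-b^\nu(u_0)|^2\bigr)\,ds
\le c\cdot t,
\]
where $c$ depends neither on $t$ nor on $\ell$. Fix $t$ with
$c\cdot t\le64^{-2}$. Then $\|T\|\le2/(\sigma h^{1/2})\preceq\ell^{1/2}$.
By \eqref{pert} and Lemma \ref{lnormal},
\[
q_{2^\ell}(Y)\ge3/64,\qquad q_{2^{J\ell}}(Y)\le2/64,\qquad
d_k(Y)\ge1/4
\]
for all $\ell$ and all $k\le\ell/2$.

For $\ell=2k$ we get $d_k(X)\succeq k^{-1/2}$ from \eqref{map}. For
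$\ell=\lceil\log_2(2n)\rceil$ we have $q_n(Y)\ge q_{2n}(Y)\ge3/64$, and
Theorem \ref{tkey} with $j=J\ell$ gives
\[
e_n^\ran(Y)\ge\frac{1}{256\,J\ell\cdot n^{1/2}}.
\]
Now \eqref{map} yields the bounds for $q_n(X)$ and $e_n^\ran(X)$.
\qed

\begin{rem}
Assumption (ii) may be replaced by the necessary condition that $X$ is
not deterministic. In that case $\sigma=\E|b^\nu(X_s)|>0$ for some $\nu$
and some $s<1$. Take the increments on $[s,s+t]$ and freeze $b$ at
$X_s$. The comparison vector is now $V\cdot Z$, where
$V=|b^\nu(X_s)|/\sigma$ is independent of $Z$, square integrable, and of
mean one. The lower bounds of Lemma \ref{lnormal} carry over by
conditioning on $V$. The upper bound carries over by choosing $C$ for the
distribution of $V\cdot Z_1$.
\end{rem}

\section{Error Bounds for Gaussian Measures}\label{s5}

Throughout this section $X$ is centered Gaussian, \eqref{sb} holds, and
$\psi=\psi_{\alpha,\beta}$. The following rates are due to Dereich
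(2003) and Creutzig (2002), see also Dereich \emph{et al.}\ (2003). A
direct proof is given in Section \ref{ssg}.

\begin{prop}\label{pgauss}
We have $q_{2^k}\asymp d_k\asymp\psi(k)$.
\end{prop}

\begin{theorem}\label{tgl}
We have $\eps_N^\deter\succeq\psi(\ln N)$ and
$\eps_N^\ran\succeq\rho_N$.
\end{theorem}

\begin{proof}
The first bound follows from \eqref{det} and Proposition \ref{pgauss}.
Since $\psi(J\ell)/\psi(\ell)$ tends to $J^{-1/\alpha}$, the same
proposition provides $J\in\N$ with $q_{2^{J\ell}}\le q_{2^\ell}/2$ for
all large $\ell$. Theorem \ref{tkey} with
$\ell=\lceil\log_2(2n)\rceil$ and $j=J\ell$ shows
\[
e_n^\ran\ge\frac{q_{2^\ell}}{8J\ell\cdot n^{1/2}}
\succeq n^{-1/2}\cdot\psi(\ln n)/\ln n.
\]
Hence Proposition \ref{plow} applies.
\end{proof}

\begin{theorem}\label{tgu}
We have
$\eps_N^\ran\preceq N^{-1/(2+\alpha)}\cdot(\ln N)^{\beta/(2+\alpha)}$.
\end{theorem}

\begin{proof}
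By Proposition \ref{pgauss} there are a subspace $\XX_0$ of dimension at
most $k$ and a codebook $A\ni0$ of size at most $2^k+1$ with
$q(\XX_0)+q(A)\preceq\psi(k)$. Move each point of $A$ to a nearest point
of $\XX_0$. The resulting codebook $A'$ contains $0$, and
\[
\dist(x,A')\le2\dist(x,A)+\dist(x,\XX_0),\qquad x\in\XX.
\]
Let $\Xh^{(k)}$ be the first point of $A'$, in some fixed order, that is
nearest to $X$. Then $\|\Xh^{(k)}\|\le2\|X\|$ and
$\E\|X-\Xh^{(k)}\|\preceq\psi(k)$. Its distribution can be sampled with
one random number and $O(k)$ operations, by bisection in the list of
cumulative probabilities. Apply Proposition \ref{pup} with
$\gamma=\beta$.
\end{proof}

This gives \eqref{main3} and \eqref{main4}.

\begin{rem}\label{rnormal}
The last algorithm contains a large precomputed table, for which the
model does not charge. DMR sample from a normal distribution instead.
Their bound for this method follows from Proposition \ref{pgauss} by a
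known argument, cf.\ Li, Linde (1999) and Creutzig (2002), which we
include for completeness.

Let $g_1,g_2,\dots$ be an orthonormal basis of the closure of
$\{\xi(X):\xi\in\XX^*\}$ in $L_2$. Put
$\Pi_sY=\sum_{i\le s}g_i\cdot\E(g_iY)$ and
$\|Y\|_2=(\E\|Y\|^2)^{1/2}$. We use that $\|X-\Pi_sX\|_2\to0$ and that
the $L_1$- and $L_2$-norms of Gaussian seminorms agree up to a universal
factor, see Ledoux, Talagrand (1991, Chap.\ 3). We also use the
$K$-convexity estimate from Pisier (1989, Chap.\ 2): with a universal
constant $c$,
\[
\|\Pi_sY\|_2\le c\cdot\ln(k+1)\cdot\|Y\|_2
\]
whenever $Y$ takes values in a subspace of dimension at most $k$.

For $j\ge0$ choose $Y_j$ with values in a subspace of dimension at most
$2^jk$ and with $\|X-Y_j\|_2\preceq\psi(2^jk)$. Each $\Pi_s$ is
continuous with respect to $\|\cdot\|_2$. Hence, uniformly in $s$,
\begin{align*}
\|\Pi_s(X-Y_0)\|_2&\le\sum_{j\ge0}\|\Pi_s(Y_{j+1}-Y_j)\|_2\\
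&\preceq\sum_{j\ge0}\ln(2^jk)\cdot\psi(2^jk)
\preceq\psi_{\alpha,\alpha+\beta}(k).
\end{align*}
The limit $\Xh^{(k)}=\lim_{s\to\infty}\Pi_sY_0$ is centered Gaussian on
a subspace of dimension at most $k$, so it has independent coordinates
in a suitable basis. Proposition \ref{pup} with $\gamma=\alpha+\beta$
gives the error bound
$N^{-1/(2+\alpha)}\cdot(\ln N)^{(\alpha+\beta)/(2+\alpha)}$ of DMR
(Thm.\ 7).
\end{rem}

\subsection{Preliminaries}

Let $B$ and $K$ be the closed unit balls of $\XX$ and of the
Cameron--Martin space of $\mu$. The set $K$ is compact, and
\[
\sigma(\xi):=(\E\,\xi(X)^2)^{1/2}=\sup_{x\in K}\xi(x),\qquad\xi\in\XX^*.
\]
We need three classical inequalities, see Bogachev (1998). They are
Anderson's inequality, the Cameron--Martin bound, and the isoperimetric
inequality. For $\eps,\lambda>0$ and the standard normal distribution
function $\Phi$ they read
\begin{alignat}{2}
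\mu(x+\eps B)&\le\mu(\eps B)&&\text{if }x\in\XX,\label{and}\\
\mu(x+\eps B)&\ge\exp(-\lambda^2/2)\cdot\mu(\eps B)\qquad
&&\text{if }x\in\lambda K,\label{cm}\\
\mu(\eps B+\lambda K)&\ge\Phi(u+\lambda)
&&\text{if }\mu(\eps B)\ge\Phi(u).\label{iso}
\end{alignat}

From now on $\eps$ is sufficiently small and
$\lambda=(8\varphi(\eps))^{1/2}$. Since
$\Phi(-\lambda/2)\le\exp(-\varphi(\eps))$, \eqref{iso} shows that
$X\notin\eps B+\lambda K$ has probability at most
$\exp(-\varphi(\eps))$. Therefore, by \eqref{sb},
\begin{equation}\label{near}
q(\lambda K)\le\eps+(\E\|X\|^2)^{1/2}\cdot\exp(-\varphi(\eps)/2)
\le2\eps.
\end{equation}

\subsection{Proof of Proposition \ref{pgauss}}\label{ssg}

The upper bound in the first lemma uses the packing argument of Kuelbs,
Li (1993).

\begin{lemma}\label{lq}
If $2n\le\exp(\varphi(\eps))$, then $q_n\ge\eps/2$. Moreover, there is a
codebook $A_\eps$ with $\#A_\eps\le\exp(5\varphi(\eps))$ and
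$q(A_\eps)\le4\eps$.
\end{lemma}

\begin{proof}
By \eqref{and}, $n$ balls of radius $\eps$ carry at most half of the
mass. For the second claim let $A_\eps$ be a maximal subset of
$\lambda K$ with mutual distances greater than $2\eps$. The balls of
radius $\eps$ around its points are disjoint, and by \eqref{cm} each has
measure at least $\exp(-5\varphi(\eps))$. Maximality gives
$\lambda K\subset A_\eps+2\eps B$, and it remains to use \eqref{near}.
\end{proof}

\begin{lemma}\label{ldl}
There is $c_0>0$ such that $k\le c_0\cdot\varphi(\eps)$ implies
$d_k\ge\eps/8$.
\end{lemma}

\begin{proof}
By \eqref{sb} we may fix $R\ge1$ with $10\varphi(R\eps)\le\varphi(\eps)$
for all small $\eps$. Suppose that $\dim\XX_0\le k$ and
$q(\XX_0)\le\eps/8$. By Markov's inequality, with probability at least
$1/2$ both $\dist(X,\XX_0)\le\eps/2$ and
$\dist(X,A_{R\eps})\le16R\eps$. On this event $X$ is within $\eps/2$ of
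one of the sets
\[
\XX_0\cap(z+17R\eps B),\qquad z\in A_{R\eps}.
\]
Each of these lies in a ball of $\XX_0$ of radius $34R\eps$. By
comparison of volumes it is covered by at most $(137R)^k$ balls of radius
$\eps/2$. Hence \eqref{and} gives
\[
1/2\le(137R)^k\cdot\exp(5\varphi(R\eps)-\varphi(\eps))
\le(137R)^k\cdot\exp(-\varphi(\eps)/2).
\]
For small $\eps$ this forces $k>\varphi(\eps)/(4\ln(137R))$.
\end{proof}

A good subspace is spanned by independent copies of $X$. This is a form
of the low $M^*$-estimate, see Pajor, Tomczak-Jaegermann (1986). We use
the proof by symmetrization and contraction, as presented in Vershynin
(2015).

\begin{lemma}\label{ldu}
If $k\ge512\,\varphi(\eps)$, then $d_k\le3\eps$.
\end{lemma}

\begin{proof}
Put $D=\{\xi\in\XX^*:\|\xi\|\le1,\ \sigma(\xi)\le\eps/\lambda\}$. Every
$\xi\in D$ satisfies $\xi(x)\le\dist(x,\lambda K)+\eps$, so \eqref{near}
yields
\begin{equation}\label{width}
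\E\sup_{\xi\in D}\xi(X)\le3\eps.
\end{equation}
Take copies $X_1,\dots,X_k$ of $X$ and uniform signs
$\delta_1,\dots,\delta_k$, all independent. Then
\begin{align*}
\E\sup_{\xi\in D}\sum_{i=1}^k\bigl(\E|\xi(X)|-|\xi(X_i)|\bigr)
&\le2\,\E\sup_{\xi\in D}\sum_{i=1}^k\delta_i\,|\xi(X_i)|\\
&\le2\,\E\sup_{\xi\in D}\sum_{i=1}^k\delta_i\,\xi(X_i)
\le6\,k^{1/2}\eps.
\end{align*}
The first step is symmetrization. The second removes one absolute value
at a time by means of
\[
\sup(u+|v|)+\sup(u-|v|)\le\sup(u+v)+\sup(u-v),
\]
which holds for bounded functions $u,v$ on $D$ because
$|v(\xi)|-|v(\eta)|\le|v(\xi)-v(\eta)|$. The third is \eqref{width},
since $\sum_i\delta_iX_i$ is distributed as $k^{1/2}X$.

Fix a realization for which the supremum on the left is at most
$6k^{1/2}\eps$, and let $\XX_0$ be the span of $X_1,\dots,X_k$. Recall
that $\E|\xi(X)|=(2/\pi)^{1/2}\sigma(\xi)$ and $k\ge64\lambda^2$. Every
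$\xi\in D$ that vanishes on $\XX_0$ therefore satisfies
\[
\sigma(\xi)\le6\,(\pi/2)^{1/2}\cdot k^{-1/2}\eps<\eps/\lambda.
\]
It follows that $D$ contains every $\xi$ with $\|\xi\|\le1$ that
vanishes on $\XX_0$. Otherwise a multiple of $\xi$ would lie in $D$ and
have $\sigma$ equal to $\eps/\lambda$. By the Hahn--Banach theorem
$\dist(x,\XX_0)\le\sup_{\xi\in D}\xi(x)$ for all $x$, and \eqref{width}
gives $q(\XX_0)\le3\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pgauss}]
By \eqref{sb} there are $c_1,c_2>0$ such that, for each fixed $c>0$ and
all sufficiently large $k$,
\[
c_1\cdot c^{-\alpha}\cdot k\le\varphi(c\cdot\psi(k))\le
c_2\cdot c^{-\alpha}\cdot k.
\]
Put $\eps=c\cdot\psi(k)$. For a large constant $c$, Lemmas \ref{lq} and
\ref{ldu} give $q_{2^k}\le4\eps$ and $d_k\le3\eps$. For a small constant
$c$, Lemmas \ref{lq} and \ref{ldl} give $q_{2^k}\ge\eps/2$ and
$d_k\ge\eps/8$.
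\end{proof}

\section*{References}

{\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{\medskipamount}

Bakhvalov, N. S. (1959),
On approximate computation of integrals (in Russian),
Vestnik MGU, Ser.\ Math.\ Mech.\ Astron.\ Phys.\ Chem.\ {\bf 4}, 3--18.

Bogachev, V. I. (1998),
Gaussian Measures, AMS, Providence.

Bouleau, N., L\'epingle, D. (1994),
Numerical Methods for Stochastic Processes, Wiley, New York.

Creutzig, J. (2002),
Approximation of Gaussian random vectors in Banach spaces,
Ph.D.\ Dissertation, Universit\"at Jena.

Creutzig, J., Dereich, S., M\"uller-Gronbach, T., Ritter, K. (2009),
Infinite-dimensional quadrature and approximation of distributions,
Found.\ Comput.\ Math.\ {\bf 9}, 391--429.

Dereich, S. (2003),
High resolution coding of stochastic processes and small ball
probabilities, Ph.D.\ Dissertation, TU Berlin.

Dereich, S., Fehringer, F., Matoussi, A., Scheutzow, M. (2003),
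On the link between small ball probabilities and the quantization
problem for Gaussian measures on Banach spaces,
J.\ Theoret.\ Probab.\ {\bf 16}, 249--265.

Dereich, S., M\"uller-Gronbach, T., Ritter, K. (2006),
Infinite-dimensional quadrature and quantization,
Preprint, arXiv:math/0601240.

Dereich, S., Scheutzow, M. (2005),
High-resolution quantization and entropy coding for fractional Brownian
motion, Preprint, arXiv:math/0504480.

Faure, O. (1992),
Simulation du mouvement brownien et des diffusions, Th\`ese, ENPC Paris.

Giles, M. B., Hefter, M., Mayer, L., Ritter, K. (2019a),
Random bit quadrature and approximation of distributions on Hilbert
spaces, Found.\ Comput.\ Math.\ {\bf 19}, arXiv:1707.05723.

Giles, M. B., Hefter, M., Mayer, L., Ritter, K. (2019b),
Random bit multilevel algorithms for stochastic differential equations,
J.\ Complexity {\bf 54}, arXiv:1808.10623.

He, X., Yuan, F. (2026),
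Sharp functional quantization and empirical Wasserstein rates for It\^o
processes, Preprint, arXiv:2608.07879.

Heinrich, S. (2020),
Lower bounds for the number of random bits in Monte Carlo algorithms,
Preprint, arXiv:2012.12774.

Kuelbs, J., Li, W. V. (1993),
Metric entropy and the small ball problem for Gaussian measures,
J.\ Funct.\ Anal.\ {\bf 116}, 133--157.

Ledoux, M., Talagrand, M. (1991),
Probability in Banach Spaces, Springer-Verlag, Berlin.

Li, W. V., Linde, W. (1999),
Approximation, metric entropy and small ball estimates for Gaussian
measures, Ann.\ Probab.\ {\bf 27}, 1556--1578.

Maiorov, V. (1993),
Average $n$-widths of the Wiener space in the $L_\infty$-norm,
J.\ Complexity {\bf 9}, 222--230.

Novak, E. (1988),
Deterministic and Stochastic Error Bounds in Numerical Analysis,
Lect.\ Notes in Math.\ {\bf 1349}, Springer-Verlag, Berlin.

Pajor, A., Tomczak-Jaegermann, N. (1986),
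Subspaces of small codimension of finite-dimensional Banach spaces,
Proc.\ Amer.\ Math.\ Soc.\ {\bf 97}, 637--642.

Pisier, G. (1989),
The Volume of Convex Bodies and Banach Space Geometry,
Cambridge Univ.\ Press, Cambridge.

Vershynin, R. (2015),
Estimation in high dimensions: a geometric perspective,
in: Sampling Theory, a Renaissance, G. E. Pfander, ed., pp.\ 3--66,
Birkh\"auser, Cham.

}

\end{document}
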